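\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\tL}{\widetilde\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\title[Uniqueness and monotonicity for Grad-Shafranov equations]{A short proof of uniqueness and monotonicity for Grad-Shafranov type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartolucci, Gu, Jevnikar, Wei and Wu on the bifurcation diagram of Grad-Shafranov type equations. Solving the integral constraint first leaves a single fixed point equation in $H^1_0$, and their spectral condition says exactly that its linearization has norm less than one. A geometric series then replaces the spectral decomposition, and Jensen's inequality gives the only a priori bound needed. The lower bounds for the spectral and positivity thresholds are improved as well.
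\end{abstract}

\maketitle

\section{\bf Introduction}

Given a smooth bounded domain $\om\subset\R^N$, $N\geq2$, and a parameter $\lm\geq0$, we look for a number $\al$ and a function $\psi$ such that
\begin{equation}\label{prob}
\begin{cases}
\mathcal D\psi=g(x,\al+\lm\psi)\quad\text{in }\om,\\[3pt]
\ino g(x,\al+\lm\psi)=1,\\[3pt]
\psi=0\quad\text{on }\partial\om.
\end{cases}
\end{equation}
The operator $\mathcal D\psi=-\sum_{i,j}D_i(a_{ij}D_j\psi)$ has coefficients $a_{ij}=a_{ji}\in C^2(\overline\om)$ with $\sum_{i,j}a_{ij}\xi_i\xi_j\geq A|\xi|^2$ for some $A>0$. The nonlinearity $g:\overline\om\times\R\to[0,+\infty)$ is continuous, of class $C^1$ in $z$, and vanishes for $z\leq0$. For $z>0$ it satisfies
\begin{equation}\label{g}
0<\frac{g(x,z)}{z}<g_z(x,z)\leq p\,\frac{g(x,z)}{z},\qquad g(x,z)\leq z^p.
\end{equation}
Here $1<p<p_N$, with $p_2=+\infty$ and $p_N=\frac N{N-2}$ for $N\geq3$. Writing $z_\pm=\max\{\pm z,0\}$, the model case is $\mathcal D=-\Delta$, $g=z_+^p$.

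Problems of this kind describe the equilibrium of a plasma in a Tokamak. Their mathematical theory goes back to Temam \cite{Te,Te2} and Berestycki and Brezis \cite{BeBr}. In the model case, uniqueness and monotonicity on an explicit interval of $\lm$ were obtained by Bartolucci and Jevnikar \cite{BJ}, with further developments in \cite{BJWW1,BJWW2,BJW}. The general problem \eqref{prob} was treated by Bartolucci, Gu, Jevnikar, Wei and Wu \cite{BGJWW}. The purpose of this note is to give a simpler proof of their main theorem.

Some notation is needed for the statement. We work with weak solutions $(\al,\psi)\in\R\times H^1_0(\om)$. As the growth of $g$ is subcritical, standard elliptic regularity \cite[Theorems 9.15 and 6.14]{GT} gives $\psi\in C^1(\overline\om)$, and $\psi\in C^{2,r}(\overline\om)$ if $g(\cdot,z)\in C^r(\overline\om)$ locally uniformly in $z$. In the latter case our solutions are exactly the classical ones of \cite{BGJWW}. Some such condition is implicit there: for $g=f(x)z_+^p$ and $\lm=0$, a $C^{2,r}$ solution exists only if $f\in C^r(\overline\om)$.

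Let $\|\cdot\|_t$ be the norm of $L^t(\om)$. Besides the usual Sobolev constant we use a version modulo constants:
\[
\Lambda(\om,2p)=\inf_{w\in H^1_0(\om)\setminus\{0\}}\frac{\|\nabla w\|_2^2}{\|w\|_{2p}^2},
\qquad
\tL(\om,2p)=\inf_{w\in H^1_0(\om)\setminus\{0\}}\frac{\|\nabla w\|_2^2}{\min_{c\in\R}\|w-c\|_{2p}^2}.
\]
A solution has energy $E=\frac12\ino\sum_{i,j}a_{ij}D_i\psi D_j\psi$. It also determines the weight $V=g_z(x,\al+\lm\psi)$, and we put
\begin{equation}\label{mean}
\langle\phi\rangle=\frac{\ino V\phi}{\ino V},\qquad [\phi]=\phi-\langle\phi\rangle.
\end{equation}

{\bf Definition} (\cite{BJ,BGJWW}). {\it We denote by $\sg_1(\al,\psi)$ the least $\sg\in\R$ for which
\begin{equation}\label{eig}
\mathcal D\phi-\lm V[\phi]=\sg V[\phi]
\end{equation}
has a weak solution $\phi\in H^1_0(\om)\setminus\{0\}$. The threshold $\lm_*(\om,p)$ is the supremum of those $\overline\lm>0$ such that $\sg_1(\al,\psi)>0$ for all solutions of \eqref{prob} with $0\leq\lm<\overline\lm$.}

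The following is \cite[Theorem 1.1]{BGJWW}, with the addition of the intermediate bound in part 1.

\begin{theorem}\label{main}
Let $N\geq2$ and $p\in(1,p_N)$.
\begin{itemize}
\item[1.] \emph{(Spectral estimate):} $\lm_*(\om,p)\geq\frac Ap\tL(\om,2p)>\frac Ap\Lambda(\om,2p)$.
\item[2.] \emph{(Uniqueness):} Problem \eqref{prob} has exactly one solution $(\al_\lm,\psi_\lm)$ for each $\lm\in[0,\lm_*(\om,p))$, and $\lm\mapsto(\al_\lm,\psi_\lm)\in\R\times H^1_0(\om)$ is of class $C^1$.
\item[3.] \emph{(Qualitative behavior):} Its energy $E_\lm$ and the value $\al_\lm$ satisfy
\[
\frac{dE_\lm}{d\lm}>0\ \text{ for }0\leq\lm<\lm_*(\om,p),\qquad
\frac{d\al_\lm}{d\lm}<0\ \text{ for }0\leq\lm\leq\tfrac Ap\Lambda(\om,2p).
\]
\end{itemize}
\end{theorem}

Since $\psi\geq0$, a solution with $\al>0$ has no free boundary. Let $\lm_+(\om,p)$ be the positivity threshold, defined like $\lm_*(\om,p)$ with the condition $\al>0$ in place of $\sg_1>0$. The bound $\lm_+(\om,p)>\frac Ap\Lambda(\om,2p)$ of \cite[Theorem 1.2]{BGJWW} is deduced there from the bifurcation analysis. A direct argument gains a factor $p$.

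\begin{theorem}\label{pos}
Let $N\geq2$ and $p\in(1,p_N)$. Then $\lm_+(\om,p)\geq A\,\Lambda(\om,2p)$.
\end{theorem}

We do not discuss the separate planar estimate \cite[Theorem 1.3]{BGJWW}, nor the question, raised in that paper, of whether $\al_\lm$ decreases up to $\lm_*(\om,p)$.

The proof in \cite{BGJWW} linearizes the system for $(\al,\psi)$ in H\"older spaces. It builds an eigenfunction expansion, with a separate treatment of the kernel that appears when $\al<0$, and uses it both to invert the linearization and to find the sign of $dE_\lm/d\lm$. A Fourier analysis gives this sign in \cite{BJ} too. Here we eliminate $\al$ before linearizing, so that \eqref{prob} becomes $\psi=K(\lm\psi)$ in $H^1_0(\om)$. The derivative $T$ of $K$ is self-adjoint and non-negative, and $\sg_1>0$ means $\lm\|T\|<1$. The series $\sum_k\lm^kT^k$ therefore inverts the linearization, and it expresses $dE_\lm/d\lm$ as a sum of non-negative terms. No eigenfunction expansion, Fredholm alternative, comparison of eigenvalues or uniform Schauder estimate is needed, and the sign of $\al$ plays no role.

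Several ingredients come from earlier work. Fixed point methods are classical for the plasma problem, both in the theory \cite{BeBr} and in computations \cite{Bl}. The H\"older estimate \eqref{holder} and the continuation from $\lm=0$ are those of \cite{BJ,BGJWW}. The operator $\lm T$ appears in \cite[Section 2]{BGJWW}, and the test function used for $d\al_\lm/d\lm$ is taken from \cite[Proposition 3.6]{BGJWW}. Everything we use from these papers is proved below.

Section \ref{sec:fixed} contains the fixed point formulation. Theorem \ref{main} is proved in section \ref{sec:bif} and Theorem \ref{pos} in section \ref{sec:pos}.

\section{\bf Fixed point set up}\label{sec:fixed}

This section removes the constraint from \eqref{prob} and identifies $\sg_1$. Let $H=H^1_0(\om)$, with scalar product $(\xi,\eta)=\ino\sum_{i,j}a_{ij}D_i\xi D_j\eta$ and norm $\|\cdot\|$. Thus $E=\frac12\|\psi\|^2$ and $\|\phi\|^2\geq A\|\nabla\phi\|_2^2$. The space $H$ embeds compactly in $L^q$ for $q<2p_N$, in particular in $L^{2p}$. Let $G:L^2\to H$ be the inverse of $\mathcal D$, defined by $(Gf,\phi)=\ino f\phi$ for all $\phi\in H$.

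By \eqref{g}, both $g$ and $g_z$ are positive exactly when $z>0$. In that case $g^{1/p}\leq z$, and so
\begin{equation}\label{gz}
0\leq g_z\leq p\,g^{1-\frac1p}\leq p\,|z|^{p-1}\qquad\text{on }\overline\om\times\R.
\end{equation}

\begin{lemma}\label{lem:K}
For each $u\in L^{2p}$ there is exactly one $\al(u)\in\R$ with $\ino g(x,\al(u)+u)=1$. Set
\[
\rho_u=g(x,\al(u)+u),\qquad V_u=g_z(x,\al(u)+u),\qquad K(u)=G\rho_u,
\]
and define $\langle\cdot\rangle_u$ and $[\cdot]_u$ by \eqref{mean} with the weight $V_u$. Then $\al:L^{2p}\to\R$ and $K:L^{2p}\to H$ are of class $C^1$, and
\begin{equation}\label{der}
\al'(u)\phi=-\langle\phi\rangle_u,\qquad K'(u)\phi=G\big(V_u[\phi]_u\big).
\end{equation}
\end{lemma}

\begin{proof}
Recall that a Carath\'eodory function with $|f(x,z)|\leq C|z|^{s/t}$, $1\leq s,t<\infty$, induces a continuous map $v\mapsto f(x,v)$ from $L^s$ to $L^t$ \cite[Chapter 1]{AP}. By \eqref{gz}, $v\mapsto g_z(x,v)$ is continuous from $L^{2p}$ to $L^{2p/(p-1)}$. H\"older's inequality then shows that $v\mapsto g(x,v)$ is $C^1$ from $L^{2p}$ to $L^2$, with derivative $\phi\mapsto g_z(x,v)\phi$.

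Hence $M(t,u)=\ino g(x,t+u)$ is $C^1$ on $\R\times L^{2p}$. It is non-decreasing in $t$, and $\partial_tM>0$ wherever $M>0$. It tends to $0$ as $t\to-\infty$. It tends to $+\infty$ as $t\to+\infty$, because $g(x,z)/z$ is positive and increasing for $z>0$. So $M(t,u)=1$ has exactly one root $t=\al(u)$, which is $C^1$ in $u$ by the implicit function theorem. Differentiating $M(\al(u),u)=1$ gives the first formula in \eqref{der}, and the chain rule gives the second.
\end{proof}

Problem \eqref{prob} is therefore equivalent to the equation
\begin{equation}\label{fix}
\psi=K(\lm\psi),\qquad\psi\in H,
\end{equation}
with $\al=\al(\lm\psi)$. Let $T_u:H\to H$ be the restriction of $K'(u)$ to $H$. It is compact, because $H$ embeds compactly in $L^{2p}$. It is self-adjoint and non-negative, because $\ino V_u[\xi]_u=0$ and so
\begin{equation}\label{form}
(T_u\xi,\eta)=\ino V_u[\xi]_u\,\eta=\ino V_u[\xi]_u[\eta]_u.
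\end{equation}
At a solution we take $u=\lm\psi$ and drop the subscript, in agreement with \eqref{mean}. Then $\rho$ and $V$ are positive precisely on the non-empty open set $\om_+=\{\al+\lm\psi>0\}$.

\begin{lemma}\label{lem:T}
Every solution satisfies $(T\psi,\psi)>0$ and $\sg_1=\|T\|^{-1}-\lm$. In particular, $\sg_1>0$ if and only if $\lm\|T\|<1$.
\end{lemma}

\begin{proof}
If $(T\psi,\psi)=0$, then $\psi$ is constant on $\om_+$ by \eqref{form}. This gives $\rho=\mathcal D\psi=0$ on $\om_+$, which is false. Next, \eqref{eig} reads $\phi=(\lm+\sg)T\phi$. Its eigenvalues are thus the numbers $\mu^{-1}-\lm$, where $\mu$ is a positive eigenvalue of $T$. As $T\neq0$ is compact, self-adjoint and non-negative, the largest such $\mu$ is $\|T\|$.
\end{proof}

\section{\bf Bifurcation diagram}\label{sec:bif}

The three parts of Theorem \ref{main} are proved in turn. From now on we abbreviate $\Lambda=\Lambda(\om,2p)$, $\tL=\tL(\om,2p)$ and $\lm_*=\lm_*(\om,p)$.

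\subsection{\bf Spectral estimate}

The strict inequality in part 1 involves neither $g$ nor $\mathcal D$.

\begin{lemma}\label{lem:sob}
We have $\tL>\Lambda$.
\end{lemma}

\begin{proof}
The seminorm $d(w)=\min_c\|w-c\|_{2p}$ is continuous on $L^{2p}$, and $\{w\in H:\|\nabla w\|_2\leq1\}$ is compact in $L^{2p}$. So $\tL$ is attained, and it suffices to show that $\Lambda\,d(w)^2<\|\nabla w\|_2^2$ for each $w\in H\setminus\{0\}$.

If $w$ has one sign, then $c\mapsto\ino|w-c|^{2p}$ has non-zero derivative at $c=0$. Hence $d(w)<\|w\|_{2p}$ and the claim follows. If $w$ changes sign, then, since $p>1$,
\[
d(w)^2\leq\big(\|w_+\|_{2p}^{2p}+\|w_-\|_{2p}^{2p}\big)^{\frac1p}
<\|w_+\|_{2p}^2+\|w_-\|_{2p}^2\leq\Lambda^{-1}\|\nabla w\|_2^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:spec}
For every $u\in L^{2p}$ we have $\|T_u\|\leq p/(A\tL)$. Consequently $\lm_*\geq\frac Ap\tL$.
\end{proposition}

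\begin{proof}
By \eqref{gz}, H\"older's inequality and $\ino\rho_u=1$,
\begin{equation}\label{holder}
\ino V_u\phi^2\leq p\ino\rho_u^{1-\frac1p}\phi^2\leq p\,\|\phi\|_{2p}^2\qquad\text{for all }\phi\in L^{2p}.
\end{equation}
The weighted mean minimizes the weighted square deviation. So, for $\phi\in H$, \eqref{form} and \eqref{holder} give
\[
(T_u\phi,\phi)=\min_c\ino V_u(\phi-c)^2\leq p\min_c\|\phi-c\|_{2p}^2\leq\frac{p}{A\tL}\|\phi\|^2.
\]
This bounds $\|T_u\|$, and the bound on $\lm_*$ follows from Lemma \ref{lem:T}.
\end{proof}

\subsection{\bf Uniqueness of solutions}

We count the solutions of \eqref{fix}, starting from a compactness property.

\begin{lemma}\label{lem:comp}
For every $\overline\lm>0$, the solutions $(\lm,\psi)$ of \eqref{fix} with $0\leq\lm\leq\overline\lm$ form a compact subset of $\R\times H$.
\end{lemma}

\begin{proof}
The weak maximum principle gives $\psi=G\rho\geq0$. Hence $\ino g(x,\al)\leq\ino\rho=1$, that is, $\al\leq\al(0)$. It follows that $\rho\leq C(1+\psi)^p$, where $C$ denotes constants independent of the solution. Fix $s>p$ with $p+s<2p_N$. By Jensen's inequality for the probability density $\rho$ and by Sobolev's inequality,
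\[
\|\psi\|^{2s}=\Big(\ino\rho\,\psi\Big)^s\leq\ino\rho\,\psi^s\leq C\ino(1+\psi)^{p+s}\leq C(1+\|\psi\|)^{p+s}.
\]
Since $2s>p+s$, the solutions are bounded in $H$. Any sequence of them thus has a subsequence with $\lm_n\to\lm$ and $\psi_n\to\psi$ in $L^{2p}$. Then $\psi_n=K(\lm_n\psi_n)\to K(\lm\psi)$ in $H$, and $\psi=K(\lm\psi)$.
\end{proof}

\begin{proposition}\label{pr:uniq}
For each $\lm\in[0,\lm_*)$, equation \eqref{fix} has exactly one solution $\psi_\lm$, and $\lm\mapsto\psi_\lm\in H$ is of class $C^1$.
\end{proposition}

\begin{proof}
The map $(\lm,\psi)\mapsto\psi-K(\lm\psi)$ is $C^1$ on $\R\times H$. At a solution with $\lm\in[0,\lm_*)$, its derivative in $\psi$ is $I-\lm T$, which is invertible because $\lm\|T\|<1$. By the implicit function theorem, the nearby solutions form a $C^1$ graph over $\lm$.

Fix $\lm_0\in[0,\lm_*)$. The solutions at $\lm_0$ are isolated, so by Lemma \ref{lem:comp} there are finitely many. For $\lm\geq0$ close to $\lm_0$, the graphs through them are disjoint. They also contain every solution, since otherwise Lemma \ref{lem:comp} would give solutions off these graphs converging to a solution at $\lm_0$. The number of solutions is therefore locally constant on $[0,\lm_*)$. It equals one at $\lm=0$, where \eqref{fix} reads $\psi=K(0)$.
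\end{proof}

\begin{remark}
For $0\leq\lm<\frac Ap\tL$, Proposition \ref{pr:spec} shows that $\psi\mapsto K(\lm\psi)$ is a contraction of the whole space $H$. On this interval, which contains $[0,\frac Ap\Lambda]$, existence and uniqueness thus follow from Banach's fixed point theorem alone.
\end{remark}

\subsection{\bf Qualitative behavior}

It remains to differentiate along the branch. A dot stands for $d/d\lm$, and we omit the subscript $\lm$.

\begin{proposition}\label{pr:mon}
We have $\dot E>0$ for $0\leq\lm<\lm_*$, and $\dot\al<0$ for $0\leq\lm\leq\frac Ap\Lambda$.
\end{proposition}

\begin{proof}
Let $w=\frac{d}{d\lm}(\lm\psi)=\psi+\lm\dot\psi$. Differentiating $\psi=K(\lm\psi)$ and $\al=\al(\lm\psi)$ gives $\dot\psi=Tw$ and $\dot\al=-\langle w\rangle$. Thus $w=\psi+\lm Tw$, and since $\lm\|T\|<1$ we get $w=\sum_{k\geq0}\lm^kT^k\psi$. All powers of $T$ are non-negative operators, so by Lemma \ref{lem:T}
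\[
\dot E=(Tw,\psi)=\sum_{k\geq0}\lm^k(T^{k+1}\psi,\psi)\geq(T\psi,\psi)>0.
\]

Now let $\lm\leq\frac Ap\Lambda$, so that $\lm<\lm_*$, and suppose that $\dot\al\geq0$. The equation $w=\psi+\lm Tw$ means
\[
(w,\phi)=\ino\rho\,\phi+\lm\ino V(w+\dot\al)\phi\qquad\text{for all }\phi\in H.
\]
We take $\phi=w_-$, discard the term $\lm\dot\al\ino Vw_-\geq0$, and use \eqref{holder}:
\[
\ino\rho\,w_-\leq\lm\ino Vw_-^2-\|w_-\|^2\leq(\lm p-A\Lambda)\|w_-\|_{2p}^2\leq0.
\]
Hence $w\geq0$ a.e.\ in $\om_+$. Moreover $w$ does not vanish a.e.\ in $\om_+$, because $\ino\rho\,w=(\psi,w)=2E+\lm\dot E>0$. Therefore $\dot\al=-\langle w\rangle<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1 is Proposition \ref{pr:spec} together with Lemma \ref{lem:sob}. Part 2 is Proposition \ref{pr:uniq}, with $\al_\lm=\al(\lm\psi_\lm)$ of class $C^1$ by Lemma \ref{lem:K}. Part 3 is Proposition \ref{pr:mon}.
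\end{proof}

\section{\bf Positivity threshold}\label{sec:pos}

The last estimate needs no information about the branch.

\begin{proof}[Proof of Theorem \ref{pos}]
Let $(\al,\psi)$ be a solution with $\al\leq0$. Then $v=(\al+\lm\psi)_+$ belongs to $H$, and $v\neq0$ because $\ino\rho=1$. We test the equation with $v$, and use $\rho^{1/p}\leq v$ and the second inequality in \eqref{holder}:
\[
A\Lambda\|v\|_{2p}^2\leq\|v\|^2=\lm(\psi,v)=\lm\ino\rho\,v\leq\lm\ino\rho^{1-\frac1p}v^2\leq\lm\|v\|_{2p}^2.
\]
Hence $\lm\geq A\Lambda$.
\end{proof}

\end{document}
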